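\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harnack inequality with free boundary]{A Harnack inequality and a strong maximum principle for free boundary minimal varieties of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C42 (primary) 49Q20 (secondary)}

\begin{abstract}
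We prove a Harnack inequality for the distance from a stationary varifold to a weakly $m$-convex barrier. It holds in every dimension and codimension, both in the interior and at a free boundary. The inequality is nonlinear, and catenoids show that it has to be. We also prove a strong form of the boundary maximum principle of Li and Zhou.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $N^*$ be a Riemannian manifold of dimension $n+1$ with smooth, possibly empty, boundary $\partial N^*$. We fix a closed domain $N\subset N^*$ whose topological boundary $S$ is a smooth embedded hypersurface with $\partial S=S\cap\partial N^*$, and we assume that $S$ is orthogonal to $\partial N^*$ along $\partial S$. Write $\nu_S$ for the unit normal pointing into $N$, and $\kappa_1\le\dots\le\kappa_n$ for the eigenvalues of $A^S=-\nabla\nu_S$. For $1\le m\le n$, we call $S$ \emph{$m$-convex} if
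\[ \kappa_1+\dots+\kappa_m\ge 0 \]
everywhere, and \emph{strongly $m$-convex} at the points where the inequality is strict. We put $d=\dist(\cdot,S)$, and $D_r(p)$ is the open metric ball in $N^*$. All our statements are local, so $N^*$ may be replaced by any of its open subsets.

Let $\mathfrak X(N^*)$ be the space of compactly supported $C^1$ vector fields that are tangent to $\partial N^*$. An $m$-varifold $V$ is a Radon measure on the bundle of pairs $(x,P)$, where $P\subset T_xN^*$ is an $m$-plane; see \cite{Simon}. Its weight measure is denoted by $\mu$, and its first variation is
\[ \delta V(X)=\int \Div_P X(x)\,dV(x,P). \]
Its upper density is $\Theta(x)=\limsup_{r\to0}\mu(D_r(x))/(\omega_mr^m)$, where $\omega_m$ is the volume of the unit $m$-ball.

\begin{definition}
We call $V$ \emph{stationary with free boundary} when $\delta V$ vanishes on $\mathfrak X(N^*)$. We say that $V$ has \emph{density at least one} when $\Theta\ge1$ holds $\mu$-almost everywhere.
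\end{definition}

Every integral varifold has density at least one.

Li and Zhou \cite{LZ} proved that a varifold in $N$ which is stationary with free boundary cannot reach a point of $\partial S$ at which $S$ is strongly $m$-convex. If $S$ is only $m$-convex, contact is possible. Our main theorem says that a connected piece of the varifold which comes close to $S$ at one point stays close to $S$, at an explicit rate. For $0<t\le1$ let
\[
\Psi(t)=\begin{cases} t & \text{if } m=1,\\ t\log(e/t) & \text{if } m=2,\\ t^{1/(m-1)} & \text{if } m\ge3,\end{cases}
\]
and let $\Psi(0)=0$ and $\Psi(t)=t$ for $t\ge1$. We write $\Psi^k$ for the $k$-fold composition of $\Psi$, so that $\Psi^0(t)=t$.

\begin{theorem}[Harnack inequality]\label{T:harnack}
Suppose $S$ is $m$-convex. Let $p\in S$, and put $\alpha=\omega_m/2$ if $p\in\partial S$ and $\alpha=\omega_m$ otherwise. Let $\Lambda\ge1$ and $Q=\lfloor\Lambda\rfloor$. There are constants $\theta\in(0,1)$ and $C$ depending only on $n$ and $\Lambda$, and $r_0>0$ depending also on $N^*$, $S$ and $p$, with the following property.

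Let $0<r\le r_0$, and let $V$ be an $m$-varifold in $D_r(p)$ which is supported in $N$, is stationary with free boundary, has density at least one, and satisfies $\mu(D_r(p))\le\Lambda\alpha r^m$. Then every nonempty connected set $\Sigma\subset\spt V\cap D_{\theta r}(p)$ satisfies
\begin{equation}\label{E:harnack}
\sup_\Sigma \frac dr\le C\,\Psi^Q\Big(\inf_\Sigma\frac dr\Big).
\end{equation}
If $S$ is totally geodesic, then $\Psi^Q$ can be replaced by $\Psi^{Q-1}$.
\end{theorem}

One should think of $Q$ as the number of sheets. For $m=2$ the linear Harnack inequality holds up to $Q$ logarithmic factors, and for $m\ge3$ it holds with the H\"older exponent $(m-1)^{-Q}$. Losses of this kind are unavoidable. For a flat barrier and $m\ge2$, Example \ref{X:catenoid} shows that the estimate with $\Psi^{Q-1}$ is sharp when $Q=2$, and that at least $\lfloor Q/2\rfloor$ compositions are needed in general. We do not determine the least number of compositions for $Q\ge3$, or for curved barriers.

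Our second theorem describes actual contact. Its first part applies to arbitrary varifolds.

\begin{theorem}[Strong maximum principle]\label{T:strong}
Suppose $S$ is $m$-convex. Let $V$ be an $m$-varifold which is supported in $N$ and stationary with free boundary, and let $Z=\spt V\cap S$.
\begin{enumerate}
\item[(i)] At every $p\in Z$, including points of $\partial S$, we have $\kappa_1+\dots+\kappa_m=0$ and
\[ \liminf_{r\to0}r^{-m}\mathcal H^m(Z\cap D_r(p))\ge c(n)>0. \]
\item[(ii)] If $V$ has density at least one, then $Z$ is open and closed in $\spt V$. Hence $V=W+W'$, where $W$ and $W'$ are stationary with free boundary, $\spt W\subset S$, and $\spt W'\cap S=\emptyset$.
\end{enumerate}
\end{theorem}

Part (i) contains the theorem of \cite{LZ}, since a hypersurface which is strongly $m$-convex at $p$ is $m$-convex near $p$. It also excludes contact at $p$ whenever the set where strong $m$-convexity fails has lower $m$-density zero at $p$. Part (ii) is false without a density bound, as White \cite{White10} observed: take parallel planes converging to a flat barrier, with multiplicities $2^{-j}$. Both theorems also apply to varifolds which only minimize area to first order in $N$; see Remark \ref{R:onesided}.

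Let us compare these results with earlier work. At interior points, Jorge and Tomi \cite{JT} proved the strong maximum principle for smooth submanifolds of any codimension, and Solomon and White \cite{SW} proved it for varifolds of codimension one. White \cite{White10,White16} treated varifolds of any codimension with strongly $m$-convex barriers, and Gama, de Lira, Mari and de Medeiros \cite{GLMM} gave versions at infinity. At a free boundary, the theorem of \cite{LZ} was upgraded to a strong maximum principle in codimension one by C.~Li \cite{CLi} and Z.~Wang \cite{Wang}; see also \cite[Appendix C]{NZ}, and \cite{Zhang} for other contact angles. Those upgrades follow \cite{SW} in solving an elliptic equation for a strictly mean convex comparison hypersurface, and they are confined to $m=n$.

The closest results in higher codimension concern open subsets of Euclidean space. Menne \cite[Section 20]{Menne} proved a Harnack type inequality and a strong maximum principle for supersolutions on varifolds. Y.~Li \cite[Lemma 3.19]{YLi} showed that a stationary integral varifold which touches a hyperplane from one side has a definite amount of mass on it. We therefore claim no novelty for Theorem \ref{T:strong}(ii) in the interior of Euclidean space. On the other hand, we know of no earlier pointwise estimate of the form \eqref{E:harnack}, even in that setting. The linear Harnack inequality of Bombieri and Giusti \cite{BG} is for area-minimizing boundaries, and it rests on a Poincar\'e inequality which fails for stationary varifolds.

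Our proofs start from a defining function $u$ of $S$ which satisfies the Neumann condition on $\partial N^*$. It takes the place of the orthogonal foliations of \cite{LZ}, and it is a weak supersolution on $V$. A logarithmic estimate of Moser's type \cite{Moser} shows that, off a set of small mass, $u$ is comparable to one of at most $Q$ constants. The use of several constants in place of one mean value goes back to Hutchinson \cite{Hutchinson}; see also \cite{Menne}. The main step concerns the gaps between these constants. We show that the flux of $\nabla u$ through a level in a gap is bounded by the height of the bottom of the gap. A single point of $\spt V$ at that level forces a definite flux, by a capacity estimate. Comparing the two bounds produces $\Psi$.

In Section \ref{S:tools} we construct $u$ and derive the integral estimates. Theorem \ref{T:harnack} is proved in Section \ref{S:harnack}, which ends with the catenoid examples. Theorem \ref{T:strong} is proved in Section \ref{S:strong}. From now on $S$ is $m$-convex.

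\section{Defining Functions and Potential Estimates}\label{S:tools}

For an $m$-plane $P$, we write $\nabla^Pf$ for the orthogonal projection of $\nabla f$ to $P$, and $\tr_P$ for the trace over $P$. An integral against $dV$ over a set $E$ of points is taken over all $(y,P)$ with $y\in E$.

\begin{lemma}\label{L:defining}
Near any $p\in S$ there is a smooth function $u$ with $N=\{u\ge0\}$, $S=\{u=0\}$ and $|\nabla u(p)|=1$, whose gradient is tangent to $\partial N^*$. Moreover, there is a constant $K$ such that at the points of $N$ near $p$ we have $d/2\le u\le 2d$ and
\begin{equation}\label{E:hessian}
\tr_P\nabla^2u\le K(u+|\nabla^Pu|)\quad\text{for every $m$-plane $P$}.
\end{equation}
If $S$ is totally geodesic, the same bound holds for $|\tr_P\nabla^2u|$.
\end{lemma}

\begin{proof}
Choose a smooth $v$ near $p$ with $N=\{v\ge0\}$, $S=\{v=0\}$ and $|\nabla v(p)|=1$. If $p\notin\partial S$, take $u=v$. Otherwise use Fermi coordinates $(x_1,x')$ with $x_1=\dist(\cdot,\partial N^*)$. By orthogonality, $v(0,\cdot)$ is a defining function of $\partial S$ in $\partial N^*$, and $\partial_1v$ vanishes on $\partial S$. Hence $\partial_1v(0,x')=a(x')v(0,x')$ for a smooth function $a$. Then
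\[ u=e^{-x_1a(x')}v \]
satisfies $\partial_1u=0$ on $\{x_1=0\}$.

Near $p$ we have $1/2\le|\nabla u|\le2$, so $u\le2d$. The flow of $-\nabla u/|\nabla u|^2$ stays in $N^*$ and carries $x\in N$ to $S$ in time $u(x)$, so $d\le2u$.

The function $(x,P)\mapsto\tr_P\nabla^2u(x)$ is smooth on the Grassmann bundle. On the set $\mathcal T=\{(z,P):z\in S,\ P\subset T_zS\}$ it equals $-|\nabla u|\tr_PA^S$. This is nonpositive, and it is zero if $S$ is totally geodesic. Finally, $(x,P)$ lies within distance $C(u+|\nabla^Pu|)$ of $\mathcal T$: first rotate $P$ into $(\nabla u)^\perp$, and then apply the flow above. This proves the remaining assertions.
\end{proof}

We now fix a normalization. Let $\HH$ be $\R^{n+1}$ or $\{x_1\ge0\}$, with $\alpha=\omega_m$ or $\alpha=\omega_m/2$ respectively. Let $B_r(x)$ be the intersection of $\HH$ with the open Euclidean ball, and let $B_r=B_r(0)$. Euclidean derivatives are denoted by $D$. Functions with compact support in $B_r$ need not vanish on $\partial\HH$.

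\begin{definition}
An \emph{$\ep$-configuration} consists of the following data on $B_1$:
\begin{enumerate}
\item[(a)] a smooth metric $g$ with $|g_{ij}-\delta_{ij}|+|Dg_{ij}|\le\ep$, and with $g_{1j}=\delta_{1j}$ if $\partial\HH\neq\emptyset$;
\item[(b)] an $m$-varifold $V$ of finite mass which is stationary with free boundary in $(B_1,g)$;
\item[(c)] a smooth function $u$ with $|Du|\le2$ and $\partial_1u=0$ on $\partial\HH$, such that at all points of $\spt V$ and for all $P$,
\[ u\ge0\quad\text{and}\quad\tr_P\nabla^2u\le u+|\nabla^Pu|. \]
\end{enumerate}
\end{definition}

Take normal or Fermi coordinates centered at $p\in S$, dilate them by $1/r$, and replace the function of Lemma \ref{L:defining} by $u(rx)/r$. If $r$ is small, independently of $V$, this turns a varifold as in Section \ref{S:intro} into an $\ep$-configuration. The same rescaling with $r<1$ takes $\ep$-configurations to $\ep$-configurations, and so does adding a positive constant to $u$.

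We always assume that $\ep$ is below a small threshold depending only on $n$. The next lemma is a weighted monotonicity formula, in the spirit of \cite{MS}, proved with the reflection device of Gr\"uter and Jost \cite{GJ}.

\begin{lemma}\label{L:potential}
In an $\ep$-configuration the following hold with $C=C(n)$.
\begin{enumerate}
\item[(i)] $\mu(B_s(x))\le C\mu(B_1)s^m$ for all $x\in B_{1/2}$ and $s>0$.
\item[(ii)] Suppose $\Theta(x)\ge1$, $B_R(x)\subset B_1$ and $0<s\le R$. For every $C^1$ function $f\ge0$,
\[
(1-C\ep)\,\alpha\inf_{B_s(x)}f\le R^{-m}\int_{B_R(x)}f\,d\mu+C\int_{B_R(x)}\frac{|\nabla^Pf(y)|}{(s+|y-x|)^{m-1}}\,dV(y,P).
\]
This also holds for $s=0$, with $f(x)$ in place of the infimum.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the half-space. In the other case, omit all terms with a tilde. Suppose $B_R(x)\subset B_1$, let $\tilde x$ be the mirror image of $x$, and let $|\cdot|_x$ be the norm defined by the constant matrix $g(x)$. Put $\rho(y)=c|y-x|_x$ and $\tilde\rho(y)=c|y-\tilde x|_x$, where $c$ is chosen so that $|y-x|\le\rho\le(1+C\ep)|y-x|$. Since $g_{1j}=\delta_{1j}$, we have $\tilde\rho\ge\rho$ on $\HH$, with equality on $\partial\HH$.

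Let $\gamma$ be smooth and nonincreasing, equal to $1$ near $0$, and supported in $[0,1)$. For $0<\tau\le R$ let
\[ Y=\gamma(\rho/\tau)(y-x),\qquad \tilde Y=\gamma(\tilde\rho/\tau)(y-\tilde x). \]
Then $Y+\tilde Y$ is tangent to $\partial\HH$ and compactly supported in $B_\tau(x)$. On that ball the Christoffel symbols are $O(\ep)$ and $g(y)-g(x)=O(\ep\tau)$. Thus $\Div_P(y-x)\ge m-C\ep\tau$ and $\langle\nabla^P\rho,y-x\rangle\le(1+C\ep\tau)\rho$, and therefore
\[ \Div_PY\ge(m-C\ep\tau)\gamma(\rho/\tau)+(1+C\ep\tau)(\rho/\tau)\gamma'(\rho/\tau). \]
The same holds for $\tilde Y$ and $\tilde\rho$. Let $I(\tau)=\int f\,(\gamma(\rho/\tau)+\gamma(\tilde\rho/\tau))\,d\mu$. From $\delta V(f(Y+\tilde Y))=0$ we get
\[
\big(e^{C\ep\tau}\tau^{-m}I\big)'\ge-C\tau^{-m-1}\int|\nabla^Pf|\,\big(\rho1_{\{\rho<\tau\}}+\tilde\rho1_{\{\tilde\rho<\tau\}}\big)\,dV.
\]
Integrate over $(s,R)$, using $\rho\int_{\max(s,\rho)}^\infty\tau^{-m-1}d\tau\le\max(s,\rho)^{1-m}$, and let $\gamma$ increase to $1_{[0,1)}$. With $J_f(\tau)=\tau^{-m}\int f\,(1_{\{\rho<\tau\}}+1_{\{\tilde\rho<\tau\}})\,d\mu$, the result is
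\[
J_f(s)\le(1+C\ep)J_f(R)+C\int_{B_R(x)}|\nabla^Pf|\,(s+|y-x|)^{1-m}\,dV.
\]
Taking $f=1$ and $R=1/2$ gives (i). If $\Theta(x)\ge1$, taking $f=1$ and $s\to0$ gives $J_1(\tau)\ge(1-C\ep)\omega_m$ for all $\tau\le R$. Now (ii) follows from
\[ J_f(s)\ge J_1(s)\inf_{B_s(x)}f,\qquad J_f(R)\le\frac{\omega_m}{\alpha}R^{-m}\int_{B_R(x)}f\,d\mu. \]
The case $s=0$ follows by monotone convergence.
\end{proof}

Throughout the paper, $\chi=1+1/m$.

\begin{lemma}\label{L:sobolev}
In an $\ep$-configuration with density at least one and $\mu(B_1)\le M$, every nonnegative $f\in C_c^1(B_{1/2})$ satisfies
\[ \|f\|_{L^\chi(\mu)}\le C(n,M)\int(f+|\nabla^Pf|)\,dV. \]
\end{lemma}

\begin{proof}
Since $\chi(m-1)<m$, Lemma \ref{L:potential}(i) bounds the $L^\chi(\mu)$ norm of $x\mapsto|x-y|^{1-m}$ uniformly for $y\in B_{1/2}$. Apply Lemma \ref{L:potential}(ii) with $s=0$ and $R=1/2$, and then Minkowski's integral inequality.
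\end{proof}

For a nonnegative $\zeta\in C_c^1(B_1)$, the field $\zeta\nabla u$ is tangent to $\partial\HH$. Hence (b) and (c) give
\begin{equation}\label{E:super}
-\int\langle\nabla^P\zeta,\nabla^Pu\rangle\,dV\le\int\zeta\,(u+|\nabla^Pu|)\,dV.
\end{equation}

\begin{lemma}\label{L:cacc}
In an $\ep$-configuration, suppose $u>0$ on $\spt V$. For $0\le q<1$, $t>0$ and $\phi\in C_c^1(B_1)$,
\[ \int_{\{u<t\}}\phi^2u^{q-2}|\nabla^Pu|^2\,dV\le C(q)\int_{\{u<t\}}(\phi^2+|\nabla\phi|^2)u^q\,d\mu. \]
\end{lemma}

\begin{proof}
Use \eqref{E:super} with $\zeta=\phi^2\beta(u)u^{q-1}$ near $\spt V$, where $\beta\ge0$ is smooth and nonincreasing. The term containing $\beta'$ has a favorable sign, so
\begin{multline*}
(1-q)\int\beta(u)\phi^2u^{q-2}|\nabla^Pu|^2\,dV\\
\le\int\beta(u)\Big((2|\phi||\nabla\phi|+\phi^2)u^{q-1}|\nabla^Pu|+\phi^2u^q\Big)dV.
\end{multline*}
Apply Young's inequality and let $\beta$ increase to $1_{(-\infty,t)}$.
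\end{proof}

\section{Proof of Theorem \ref{T:harnack}}\label{S:harnack}

The function $\Psi$ is continuous and increasing. It satisfies $\Psi(t)\ge t$, and $\Psi(Ct)\le C\Psi(t)$ for $C\ge1$. The following lemma is the main step.

\begin{lemma}[Gap lemma]\label{L:gap}
Given $M$, there are $\eta>0$ and $C$, depending only on $n$ and $M$, with the following property. Consider an $\ep$-configuration with density at least one and $\mu(B_1)\le M$. If $0\le a<b<\infty$ and $\mu(\{a<u<b\})\le\eta$, then
\begin{equation}\label{E:L1}
\int_{B_{1/4}\cap\{u<b/4\}}(u+|\nabla^Pu|)\,dV\le Ca,
\end{equation}
and every $x\in\spt V\cap B_{1/16}$ satisfies
\begin{equation}\label{E:dichotomy}
u(x)\le C\Psi(a)\quad\text{or}\quad u(x)\ge b/16.
\end{equation}
\end{lemma}

\begin{proof}
We may add the same positive constant to $u$, $a$ and $b$, and let it tend to zero at the end. So assume that $a>0$ and that $u>0$ on $\spt V$. Fix $q=q(m)<1$ with $q(1+\chi)>2$; then also $q\chi>1$. For $\lambda>0$ and $1/4\le\sigma\le1/2$ define
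\[ U_\sigma=B_\sigma\cap\{u<\sigma b\},\qquad F(\lambda,\sigma)=\int_{U_\sigma}\min(1,u/\lambda)^q\,d\mu. \]
Let $1/4\le\sigma'<\sigma\le1/2$ and $\delta=\sigma-\sigma'$. If $u<t$ and $\lambda\le t$, then $u/t\le\min(1,u/\lambda)$. Hence Lemma \ref{L:cacc} gives
\begin{equation}\label{E:energy}
\int_{B_{\sigma'}\cap\{u<t\}}|\nabla^Pu|^2\,dV\le C\delta^{-2}t^2F(\lambda,\sigma)\qquad\text{for }\lambda\le t\le\sigma b.
\end{equation}

\medskip
\textit{Claim 1: For all $\lambda>0$, we have $\mu(U_{\sigma'}\cap\{u\ge\lambda\})\le C\big(\delta^{-2}F(\lambda,\sigma)\big)^\chi$.}

\textit{Proof of Claim 1:} We may assume $\lambda<\sigma'b$, and we write $F=F(\lambda,\sigma)$. Let $\phi$ be a cutoff function equal to $1$ on $B_{\sigma'}$ and supported in $B_{\sigma'+\delta/2}$, with $|\nabla\phi|\le C/\delta$. Let $h$ be a cutoff function equal to $1$ on $[\lambda,\sigma'b]$ and supported in $(\lambda/2,\sigma b)$, with $|h'|\le C/\lambda$ below $\lambda$ and $|h'|\le C/(\delta b)$ above $\sigma'b$. Applying \eqref{E:energy} on $B_{\sigma'+\delta/2}$, once with $t=\lambda$ and once with $t=\sigma b$, we get
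\[ \int\phi^2h'(u)^2|\nabla^Pu|^2\,dV\le C\delta^{-4}F. \]
The function $f=\phi\,h(u)$ is supported in $U_\sigma\cap\{u>\lambda/2\}$, which has mass at most $2F$. By the Cauchy--Schwarz inequality, $\int(f+|\nabla^Pf|)\,dV\le C\delta^{-2}F$. The claim now follows from Lemma \ref{L:sobolev}.

\medskip
\textit{Claim 2: If $K$ is large and $\eta$ is small, depending on $n$ and $M$, then the levels $\lambda_k=2^kKa$ satisfy $F(\lambda_k,3/8)\le2^{-qk}$ for all $k\ge0$.}

\textit{Proof of Claim 2:} Splitting $U_{\sigma'}$ at the level $\lambda$ and using Claim 1, we find
\[ F(2\lambda,\sigma')\le2^{-q}F(\lambda,\sigma)+C\delta^{-2\chi}F(\lambda,\sigma)^\chi. \]
Let $\gamma=q(\chi-1)/(4\chi)$, let $\sigma_k=(3+2^{-\gamma k})/8$, and let $z_k=2^{qk}F(\lambda_k,\sigma_k)$. Then
\[ z_{k+1}\le z_k+C\,2^{-2\chi\gamma k}z_k^\chi,\qquad z_0\le K^{-q}M+\eta. \]
Since $\chi>1$, we can fix $z_*\in(0,1/2]$ with $C(2z_*)^\chi\sum_{k\ge0}2^{-2\chi\gamma k}\le z_*$. Choose $K$ and $\eta$ so that $K^{-q}M+\eta\le z_*$. By induction $z_k\le2z_*\le1$ for all $k$, which proves the claim.

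\medskip
We now prove \eqref{E:L1}. Let $E_k=U_{1/4}\cap\{\lambda_k\le u<\lambda_{k+1}\}$, which is empty unless $\lambda_k<b/4$. Use Claim 1 and \eqref{E:energy} with $\sigma'=1/4$, $\sigma=3/8$, $\lambda=\lambda_k$ and $t=\min(\lambda_{k+1},b/4)$. By Claim 2,
\[ \mu(E_k)\le C2^{-q\chi k},\qquad\int_{E_k}|\nabla^Pu|^2\,dV\le C\lambda_k^2\,2^{-qk}. \]
Therefore
\[ \int_{E_k}(u+|\nabla^Pu|)\,dV\le Ca\,2^k\big(2^{-q\chi k}+2^{-q(1+\chi)k/2}\big), \]
which is summable in $k$ by the choice of $q$. The remaining set $U_{1/4}\cap\{u<\lambda_0\}$ contributes at most $Ca$, by \eqref{E:energy} with $\lambda=t=\min(\lambda_0,b/4)$ and the bound $F\le M$. This proves \eqref{E:L1}.

It suffices to prove \eqref{E:dichotomy} when $\Theta(x)\ge1$, because such points are dense in $\spt V$. Put $t=u(x)$. We may assume $2a<t<b/16$. Use \eqref{E:super} with $\zeta=\phi\,\beta(u)$. Here $\phi$ is a cutoff function equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$. The function $\beta:\R\to[0,1]$ is smooth and nonincreasing, vanishes on $[4t,\infty)$, and has $-\beta'\ge1/(4t)$ on $[0,2t]$. By \eqref{E:L1} we obtain the flux bound
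\begin{equation}\label{E:flux}
\frac1t\int_{B_{1/8}\cap\{u<2t\}}|\nabla^Pu|^2\,dV\le Ca.
\end{equation}

Next let $f=h(u)$, where $h$ is a cutoff function equal to $1$ on $[3t/4,5t/4]$ and supported in $(t/2,2t)$, with $|h'|\le C/t$. Then $\int f\,d\mu\le\eta$. Since $|Du|\le2$, we have $f=1$ on $B_s(x)$ for $s=\min(t,1)/16$. Lemma \ref{L:potential}(ii) with $R=1/16$, together with \eqref{E:flux}, gives
\[ \frac\alpha2\le16^m\eta+C\Big(\frac at\,G\Big)^{1/2},\qquad G=\int_{B_{1/16}(x)}(s+|y-x|)^{2-2m}\,d\mu(y). \]
Decreasing $\eta$ so that $16^m\eta\le\omega_m/8$, we conclude that $t\le CaG$. By Lemma \ref{L:potential}(i) and a dyadic decomposition,
\[ G\le C\ \ (m=1),\qquad G\le C\log(1/s)\ \ (m=2),\qquad G\le Cs^{2-m}\ \ (m\ge3). \]
If $m=1$ or $t\ge1$, this gives $t\le Ca$. Otherwise $a<t<1$, and we get $t\le Ca\log(16/a)$ for $m=2$ and $t^{m-1}\le Ca$ for $m\ge3$. In every case $t\le C\Psi(a)$.
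\end{proof}

We turn to the theorem. Constants now depend only on $n$ and $\Lambda$. Let $\Lambda'=(\Lambda+Q+1)/2$, so that $\Lambda<\Lambda'<Q+1$. Fix $\vartheta\in(0,1/4)$ and $\ep>0$ so small that
\begin{equation}\label{E:choice}
(1-\ep)^{-m}\Lambda\le\Lambda',\qquad(1-C\ep)(1-2\vartheta)^m-\vartheta>\frac{\Lambda'}{Q+1},
\end{equation}
with $C$ as in Lemma \ref{L:potential}. If $r_0$ is small, the coordinate ball of radius $(1-\ep)r$ lies in $D_r(p)$. Rescaling it gives an $\ep$-configuration with $\mu(B_1)\le\Lambda'\alpha$, in which $u$ is comparable to $d/r$ on $\spt V$. With $\theta=\vartheta/32$, the set $\Sigma$ becomes a subset of $B_{\vartheta/16}$. So it is enough to prove the inequality for $u$ in place of $d/r$. Adding to $u$ a constant which then tends to zero, we may assume $u>0$ on $\spt V$.

By Lemma \ref{L:potential}(i) we have $\vartheta^{-m}\mu(B_\vartheta)\le M$ for some $M=M(n,\Lambda)$. Let $\eta$ be the corresponding constant in Lemma \ref{L:gap}.

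\begin{lemma}\label{L:levels}
There is a constant $K=K(n,\Lambda)$ and a union $J$ of at most $Q$ intervals $[\ell_i/K,K\ell_i]$, with $\ell_i>0$, such that $\mu(B_\vartheta\cap\{u\notin J\})\le\eta\vartheta^m$.
\end{lemma}

\begin{proof}
Let $w=\log u$. Lemma \ref{L:cacc} with $q=0$ and $t$ large gives $\int_{B_{1-\vartheta}}|\nabla^Pw|\,dV\le C$. Put
\[ \mathcal I(x)=\int_{B_{1-\vartheta}}|\nabla^Pw(y)|\,|y-x|^{1-m}\,dV(y,P). \]
We have $\int_{B_\vartheta}|y-x|^{1-m}d\mu(x)\le C$ for all $y\in B_1$. This follows from Lemma \ref{L:potential}(i) if $y\in B_{1/2}$, and it is trivial otherwise. Hence $\int_{B_\vartheta}\mathcal I\,d\mu\le C$. So for some $L=L(n,\Lambda)$, the set
\[ E=\{x\in B_\vartheta:\Theta(x)\ge1,\ \mathcal I(x)\le L\} \]
satisfies $\mu(B_\vartheta\setminus E)\le\eta\vartheta^m$.

For $x\in E$, apply Lemma \ref{L:potential}(ii) with $s=0$, $R=1-2\vartheta$ and $f=h(w-w(x))$. Here $h$ is a cutoff function supported in $(-T,T)$, with $h(0)=1$ and $|h'|\le2/T$. We get
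\[ (1-C\ep)(1-2\vartheta)^m\alpha\le\mu(\{|w-w(x)|<T\})+CL/T. \]
Fix $T$ with $CL/T\le\vartheta\alpha$. By \eqref{E:choice}, the set $\{|w-w(x)|<T\}$ has mass greater than $\mu(B_1)/(Q+1)$. Thus $w(E)$ cannot contain $Q+1$ numbers at mutual distance at least $2T$. Let $\{\log\ell_i\}$ be a maximal $2T$-separated subset of $w(E)$, and take $K=e^{2T}$. Then $u(E)\subset J$.
\end{proof}

Call each component $(a,b)$ of $(0,\infty)\setminus J$ a \emph{gap}. We apply Lemma \ref{L:gap} to the configuration obtained by rescaling $B_\vartheta$. It shows that \eqref{E:dichotomy} holds at every point of $\Sigma$ for every gap, with a new constant $C$. For the unbounded gap, let $b\to\infty$. In particular $J\neq\emptyset$, since $u>0$ on $\Sigma$. If $(0,b_0)$ is the lowest gap, then $\inf_\Sigma u\ge b_0/16$.

Cut the interval $[\inf_\Sigma u,\sup_\Sigma u]$ at the endpoints of the gaps. This gives at most $2Q+1$ pieces $[t,t']$. A piece contained in $J$ or in $[0,b_0]$ satisfies $t'\le Ct$. There are at most $Q$ other pieces, each lying in the closure of a gap $(a,b)$ with $a>0$. For such a piece we claim that
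\[ t'\le C\Psi(t). \]
This is clear if $t'\le16t$. Otherwise, since $\Sigma$ is connected, $u$ takes on $\Sigma$ every value in $(t,t'/16)$. These values are below $b/16$, so \eqref{E:dichotomy} gives $t'/16\le C\Psi(a)\le C\Psi(t)$. Composing the estimates for consecutive pieces proves \eqref{E:harnack}.

Suppose finally that $S$ is totally geodesic. We show that the piece in the unbounded gap $(a,\infty)$ satisfies $t'\le Ct$, which saves one composition. We work in the rescaled configuration, where \eqref{E:L1} gives $\int_{B_{1/4}}u\,d\mu\le Ca$. By Lemma \ref{L:defining} we may also assume $\tr_P\nabla^2u\ge-u-|\nabla^Pu|$ on $\spt V$. Hence \eqref{E:super} also holds with the sign of its left side reversed. Taking $\zeta=\phi^2u^{k-1}$ with $k\ge2$ and $\phi\in C^1_c(B_{1/4})$ gives
\[ \int\phi^2u^{k-2}|\nabla^Pu|^2\,dV\le C\int(\phi^2+|\nabla\phi|^2)u^k\,d\mu. \]
By Lemma \ref{L:sobolev}, $\|\phi^2u^k\|_{L^\chi(\mu)}\le Ck\int(\phi^2+|\nabla\phi|^2)u^k\,d\mu$. Let $\Phi(\sigma)$ be the supremum of $u$ on $\spt V\cap B_\sigma$. Moser's iteration with $k=2\chi^j$ gives, for $1/16\le\sigma'<\sigma\le1/4$,
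\[ \Phi(\sigma')^2\le\frac{C}{(\sigma-\sigma')^{2m+2}}\int_{B_\sigma}u^2\,d\mu\le\frac{Ca\,\Phi(\sigma)}{(\sigma-\sigma')^{2m+2}}. \]
Iterating this along the radii $1/8-2^{-j-4}$, $j\ge0$, and using that $\Phi$ is bounded, we obtain $\Phi(1/16)\le Ca$. Thus $t'\le Ca\le Ct$, and Theorem \ref{T:harnack} is proved. \qed

\begin{example}\label{X:catenoid}
Let $m\ge2$, $N^*=\{x_1\ge0\}\subset\R^{n+1}$, $N=N^*\cap\{x_{n+1}\ge0\}$ and $p=0$. By scale invariance we may take $r=1$. Write $\bar x=(x_1,\dots,x_m)$ and $H(s)=\int_1^s(\xi^{2m-2}-1)^{-1/2}d\xi$. For small $\rho>0$, let $\mathcal C_\rho$ be the part in $D_1(0)$ of the catenoid
\[ x_{n+1}=\rho H(1/\rho)\pm\rho H(|\bar x|/\rho),\qquad|\bar x|\ge\rho,\qquad x_{m+1}=\dots=x_n=0. \]
It is a free boundary minimal submanifold contained in $N$. A catenoid has density two at infinity, so the area of $\mathcal C_\rho$ is at most $2\alpha$.

Fix any $\theta\in(0,1)$. Let $h_-(\rho)<h_+(\rho)$ be the heights of the two sheets over $|\bar x|=\theta/2$. As $\rho\to0$,
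\[ h_-\asymp\rho,\ \ h_+\asymp\rho\log(1/\rho)\quad(m=2),\qquad h_-\asymp\rho^{m-1},\ \ h_+\asymp\rho\quad(m\ge3). \]
So $h_+\asymp\Psi(h_-)$. Hence the last assertion of Theorem \ref{T:harnack} is sharp for $Q=2$, even among smooth embedded submanifolds.

Now fix $k$. For small $\rho_1$, choose small $\rho_2,\dots,\rho_k$ with $h_-(\rho_{j+1})=h_+(\rho_j)$. The sum of the $\mathcal C_{\rho_j}$ is an integral varifold of mass at most $2k\alpha$. The part $\Sigma$ of its support over $|\bar x|\le\theta/2$ is connected and lies in $D_\theta(0)$. It satisfies $\sup_\Sigma d\ge c\,\Psi^k(\inf_\Sigma d)$, while $\inf_\Sigma d\to0$ as $\rho_1\to0$. So at least $\lfloor Q/2\rfloor$ compositions are needed in \eqref{E:harnack}.
\end{example}

\section{Proof of Theorem \ref{T:strong}}\label{S:strong}

Fix $p\in Z$, and rescale a small ball about $p$ to an $\ep$-configuration with $\ep=\ep(n)$. Then $Z=\spt V\cap\{u=0\}$ in $B_1$, and $0\in Z$.

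We begin with (ii). Let $M=\mu(B_1)$, and let $\eta$ be given by Lemma \ref{L:gap}. Since $\mu$ is finite, $\mu(\{0<u<b\})\le\eta$ for some $b>0$. By \eqref{E:dichotomy} with $a=0$, the function $u$ vanishes on $\spt V\cap B_{1/16}\cap\{u<b/16\}$. Hence the closed set $Z$ is also open in $\spt V$. Let $W$ and $W'$ be the restrictions of $V$ to the disjoint closed sets $Z$ and $\spt V\setminus Z$. If $\phi$ is smooth, equal to $1$ near the first set and to $0$ near the second, then $\delta W(X)=\delta V(\phi X)=0$ for all $X\in\mathfrak X(N^*)$. This proves (ii).

For (i) we make no assumption on the density. We show that $Z$ inherits the viscosity property of $\spt V$ found by White \cite{White16}, using the penalization familiar from the theory of viscosity solutions \cite{CIL}.

\begin{lemma}\label{L:viscosity}
Let $Y$ be either $\spt V$ or $Z$. Let $f$ be smooth near $z\in Y$, with $\partial_1f=0$ on $\partial\HH$ near $z$. If $f|_Y$ has a local minimum at $z$, then $\tr_P\nabla^2f(z)\ge0$ for some $m$-plane $P$.
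\end{lemma}

\begin{proof}
If $z\notin\partial\HH$, we work in a neighborhood disjoint from $\partial\HH$. Adding $|x-z|^4$ to $f$, we may assume that the minimum is strict.

Let $Y=\spt V$. If the conclusion fails, then $\tr_P\nabla^2f<0$ near $z$ for all $P$. Let $\phi$ be a cutoff function with small support which equals $1$ near $z$, and put $X=\phi\,(f(z)+t-f)_+^2\nabla f$. This field is tangent to $\partial\HH$. For small $t>0$, the compact set $\spt V\cap\spt\phi\cap\{f\le f(z)+t\}$ lies in the interior of $\{\phi=1\}$. So on $\spt V$,
\[ \Div_PX\le\phi\,(f(z)+t-f)_+^2\,\tr_P\nabla^2f. \]
Hence $\delta V(X)<0$, a contradiction.

Now let $Y=Z$, and fix $t>0$. Let $z_j$ minimize $f_j=f+t\log(1+ju)$ on the intersection of $\spt V$ with a small closed ball about $z$. Since $f_j(z_j)\le f(z)$, every limit point of $(z_j)$ lies in $Z$ and has $f\le f(z)$. Hence $z_j\to z$. Writing $\xi=j|\nabla^Pu|/(1+ju)$, we have on $\spt V$
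\[ \tr_P\nabla^2\log(1+ju)\le1+\xi-\xi^2\le2. \]
The first case, applied to $f_j$, gives planes $P_j$ with $\tr_{P_j}\nabla^2f(z_j)\ge-2t$ for large $j$. Let $j\to\infty$ and then $t\to0$.
\end{proof}

Apply the lemma to $u-ju^2$ on $\spt V$ at the origin. It gives planes $P_j$ with $\tr_{P_j}\nabla^2u\ge2j|\nabla^{P_j}u|^2$ there. A subsequence converges to a plane $P\subset T_pS$ with $\tr_PA^S\le0$. Since $S$ is $m$-convex, $\kappa_1+\dots+\kappa_m=0$ at $p$.

The measure bound is an estimate of Alexandrov--Bakelman--Pucci type. Santilli \cite{Santilli} proved such estimates for sets with White's viscosity property in Euclidean space. We give a direct argument which allows for the metric and the boundary.

Let $\Gamma$ be the compact set $Z\cap\overline{B_{1/2}}$, together with its mirror image if $\partial\HH\ne\emptyset$. Consider the convex function
\[ \psi(y)=\max_{z\in\Gamma}\big(y\cdot z-\tfrac12|z|^2\big),\qquad y\in\R^{n+1}. \]
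By Alexandrov's theorem, it has a second order Taylor expansion at almost every point. Fix such a point $y$ with $|y|<1/4$. The maximum is attained at $z=D\psi(y)$, which is the point of $\Gamma$ nearest to $y$. Since $0\in\Gamma$, we have $|z|<1/2$.

\medskip
\textit{Claim 3: The matrix $A=D^2\psi(y)\ge0$ has at least $m$ eigenvalues greater than $1/(4m)$.}

\textit{Proof of Claim 3:} Otherwise $A\le1/(4m)$ on a subspace $E$ of dimension $n+2-m$. Let $\pi$ be the Euclidean projection onto $E$. For $z+\xi\in\Gamma$ and $v=2m\pi\xi$,
\[
(y+v)\cdot(z+\xi)-\tfrac12|z+\xi|^2\le\psi(y+v)\le\psi(y)+v\cdot z+\frac{|v|^2}{8m}+o(|v|^2).
\]
After rearranging, this reads
\[ f(z+\xi):=(z-y)\cdot\xi+\tfrac12|\xi|^2-m|\pi\xi|^2\ge\big(\tfrac m2-o(1)\big)|\pi\xi|^2. \]
So $f|_\Gamma$ has a local minimum at $z$. Every $m$-plane contains a unit vector of $E$, so the Euclidean trace of $D^2f=I-2m\pi$ over every $m$-plane is at most $-m$. Also $|Df(z)|+|D^2f|\le C(n)$.

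In the half-space case, if $z_1<0$ we replace $z$ and $f$ by their reflections. If $z_1=0$ we replace $f$ by the average of $f$ and its reflection, so that $\partial_1f=0$ on $\partial\HH$. Since $\Gamma$ is symmetric, these changes preserve the properties just listed. Hence $\tr_P\nabla^2f(z)\le-m+C\ep<0$ for every $P$. This contradicts Lemma \ref{L:viscosity} with $Y=Z$ and proves the claim.

\medskip
Let $A_I$ run over the principal $m\times m$ submatrices of $A$. The sum of their determinants is the $m$-th elementary symmetric function of the eigenvalues of $A$. By Claim 3,
\[ \sum_I\det A_I\ge(4m)^{-m}\quad\text{for almost every $y$ with $|y|<1/4$}. \]
Let $\pi_I$ be the projection onto the coordinate plane $\R^I$. The restriction of $\psi$ to a plane parallel to $\R^I$ is convex. At the points $y$ considered above, its Hessian is $A_I$ and its gradient lies in $\pi_I(\Gamma)$. For a convex function on $\R^m$, the integral of the Hessian determinant over a measurable set of points of twice differentiability is at most the Lebesgue measure of the gradient image of that set; see \cite[Section 4]{McCann}. By Fubini's theorem,
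\[
c(n)\le\sum_I\int_{\{|y|<1/4\}}\det A_I\,dy\le C\sum_I\mathcal L^m(\pi_I(\Gamma))\le C\,\mathcal H^m(Z\cap\overline{B_{1/2}}).
\]
This holds at every sufficiently small scale about $p$. Scaling back completes the proof of Theorem \ref{T:strong}. \qed

\begin{remark}\label{R:onesided}
Suppose that $V$ is supported in $N$, and that we know only $\delta V(X)\ge0$ for those $X\in\mathfrak X(N^*)$ with $\langle X,\nu_S\rangle\ge0$ on $S$. Then $V$ is in fact stationary with free boundary, so both theorems apply to it.

To see this, let $u$ be as in Lemma \ref{L:defining}, and let $\phi$ be a cutoff function supported near $p$. Since $\delta V$ vanishes on fields in $\mathfrak X(N^*)$ that are zero on $S$, inequality \eqref{E:hessian} gives
\begin{align*}
0\le\delta V(\phi^2\nabla u)&=\delta V(\phi^2e^{-ju}\nabla u)\\
&\le\int e^{-ju}\big(K\phi^2u+C\phi|\nabla^Pu|-j\phi^2|\nabla^Pu|^2\big)\,dV\le C/j.
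\end{align*}
Thus $\delta V(\phi^2\nabla u)=0$. If $X\in\mathfrak X(N^*)$ is supported in $\{\phi=1\}$, then both fields $C\phi^2\nabla u\pm X$ are admissible for large $C$, and so $\delta V(X)=0$. A partition of unity finishes the argument.
\end{remark}

\end{document}
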